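\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainconj}[mainthm]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Averaging and Closing Lemmas Without a Sign Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

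\begin{abstract}
We remove the positivity hypothesis from the strong closing lemma for ellipsoids. Let $\alpha$ be the standard contact form on the boundary of any ellipsoid in $\C^n$, and let $f$ be any non-zero smooth function. We prove that $(1+tf)\alpha$ has a closed Reeb orbit of period at most $t^{-2}$ through the support of $f$, for all small $t>0$ outside a set of logarithmic density zero. There is no arithmetic or genericity assumption, and the same result holds for every K-contact form. For badly approximable ellipsoids we find the exact order of the shortest such orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The closing problem asks whether a recurrent trajectory can be made periodic by a small change of the flow. Pugh \cite{P} and Pugh--Robinson \cite{PR} solved it for $C^1$ vector fields, including Hamiltonian ones. Herman \cite{He} showed that the smooth version fails for general Hamiltonian flows. For Reeb flows in dimension three, on the other hand, Irie \cite{I15} proved a smooth closing lemma, and he later singled out the property that his proof establishes.

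\begin{definition}[\cite{I22,CDPT}]\label{def:strong}
A contact form $\alpha$ on a closed manifold $Y$ has the \emph{strong closing property} if each non-zero smooth function $f\ge 0$ admits some $t\in[0,1]$ for which a closed Reeb orbit of $(1+tf)\alpha$ meets $\supp f$.
\end{definition}

\noindent Irie conjectured that ellipsoids have this property in every dimension. This was confirmed by Chaidez, Datta, Prasad and Tanny, who showed that a spectral gap in contact homology vanishes.

\begin{mainthm}[\cite{CDPT}]\label{thm:CDPT}
The standard contact form on the boundary of any ellipsoid in $\C^n$ has the strong closing property.
\end{mainthm}

Later work enlarged the class of flows. \c{C}ineli--Seyfaddini \cite{CS} treated a class of Hamiltonian pseudo-rotations. Chaidez--Tanny \cite{CT} treated Hofer near-periodic flows, assuming some foundations of orbifold Gromov--Witten theory in the contact case. We refer to \cite{I25,Hu} for surveys. All of these theorems concern perturbations of one sign. Xue \cite{X} used a KAM normal form to close orbits of ellipsoids with perturbations that may change sign, but these perturbations have to satisfy genericity conditions.

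\vspace{3pt}

In this paper, we strengthen Theorem \ref{thm:CDPT} by dropping every condition on $f$, and we bound the period of the resulting orbit.

\subsection{The Sign Condition}
Positivity is the mechanism behind the spectral proofs. If $f\ge0$, then the region between $\alpha$ and $(1+f)\alpha$ in the symplectization contains a ball, and this ball forces a spectral invariant to increase. If $f$ changes sign, there is no such region. In fact, $(1+f)\alpha$ may then be the pullback of $\alpha$ by a diffeomorphism. It is therefore not clear that the following should ever hold for a flow with few closed orbits.

\begin{definition}\label{def:unsigned}
A contact form $\alpha$ on a closed manifold $Y$ has the \emph{unsigned closing property} if, for each non-zero smooth function $f:Y\to\R$, there are arbitrarily small $t>0$ such that a closed Reeb orbit of $(1+tf)\alpha$ meets $\supp f$.
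\end{definition}

The reason to expect it is the contact volume. If $\dim Y=2n-1\ge3$, then
\begin{equation}\label{eq:volume}
\vol\big((1+tf)\alpha\big)=\int_Y(1+tf)^n\,\alpha\wedge d\alpha^{n-1}
\end{equation}
is strictly convex in $t$. Thus it changes by at least a multiple of $t^2$ for small $t$. In dimension three, the Weyl law in embedded contact homology \cite{CGHR} turns any change of volume into a closed orbit, and Irie's argument gives the unsigned closing property. No such Weyl law is available in higher dimensions.

\subsection{Unsigned Closing Property For Ellipsoids}
A contact form on a closed manifold is \emph{K-contact} if its Reeb flow preserves a Riemannian metric. The closure of the flow in the isometry group is then a torus $\T=\R^d/\Z^d$ that preserves $\alpha$. The flow is translation by a \emph{frequency vector} $\omega\in\R^d$. We write $\avg f$ for the function obtained by averaging $f$ over the $\T$-orbits.

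\begin{example}
The Reeb flow on the boundary of the ellipsoid
\[
E(a)=\Big\{z\in\C^n \;:\; \pi\sum_j |z_j|^2/a_j\le1\Big\}
\]
multiplies $z_j$ by $e^{2\pi is/a_j}$, so every ellipsoid is K-contact. If the numbers $1/a_j$ are rationally independent, then $d=n$ and $\omega=(1/a_1,\dots,1/a_n)$. The non-integrable flows of \cite[\S 6]{CDPT}, which come from \cite{AGZ}, are also K-contact.
\end{example}

\noindent Our main result is the following.

\begin{mainthm}\label{thm:main}
Every K-contact form on a closed manifold has the unsigned closing property. In particular, so does the boundary of every ellipsoid in $\C^n$.
\end{mainthm}

We prove much more than the existence of one parameter $t$. Let $L_f(t)\in(0,\infty]$ be the least period of a closed Reeb orbit of $(1+tf)\alpha$ that meets $\supp f$. Recall that $A\subset(0,1]$ has \emph{logarithmic density zero} if
\[
\int_{A\cap[x,1]}\frac{dt}{t}=o\Big(\log\frac1x\Big)\qquad\text{as }x\to0.
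\]

\begin{mainthm}\label{thm:quant}
Let $\alpha$ be a K-contact form on a closed manifold, and let $f$ be a non-zero smooth function.
\begin{itemize}
\item[(a)] If $\avg f\not\equiv0$, then $L_f(t)=o(1/t)$ as $t\to0$.
\item[(b)] In general, $L_f(t)\le t^{-2}$ for all small $t>0$ outside a set of logarithmic density zero.
\end{itemize}
In both cases, the bound is realized by an orbit whose period is not the period of any closed Reeb orbit of $\alpha$.
\end{mainthm}

\begin{remark}[Generalizations]
The proof is local. It only requires the torus action on an invariant neighborhood of $\supp f$, and the flow elsewhere is arbitrary (see Setup \ref{set:main}). Also, (b) extends to any smooth deformation of $\alpha$ whose volume is not flat at $t=0$ (Theorem \ref{thm:deformation}). This includes the family $e^{tf}\alpha$ used in \cite{I22}.
\end{remark}

The two parts of Theorem \ref{thm:quant} correspond to the two parts of our argument.

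\subsubsection{Non-Zero Average}
Suppose that the time $T$ Reeb flow of $\alpha$ is close to the identity and that $Tg$ is $C^2$-small. Then the critical points of a certain function on $Y$ lie on closed orbits of $e^g\alpha$. This function is approximately
\[
T+\int_0^T g\circ\varphi_s\,ds,\qquad\text{where $\varphi$ is the Reeb flow of $\alpha$.}
\]
This is the classical variational principle near a periodic flow \cite{We,Mo,Bo,AB}. We need a version with constants that are uniform in $T$ (Proposition \ref{prop:closing}). The use of long almost periods in perturbation theory goes back to Lochak \cite{Lo} and also appears in \cite{X}. Part (a) follows in a few lines. Since (a) covers every $f\ge0$, this gives a proof of Theorem \ref{thm:CDPT} without holomorphic curves.

\subsubsection{General Case}
If $\avg f\equiv0$, the first order effect of $f$ on long orbits vanishes. We must detect a change of volume of size $t^2$ behind a perturbation of size $t$. Normal forms were combined with the contact volume by \'Alvarez Paiva--Balacheff \cite{APB} near Zoll forms, where there are no small divisors. Here the divisors $\nu\cdot\omega$, for $\nu\in\Z^d$, may be arbitrarily small, and $f$ need not be a coboundary.

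\vspace{3pt}

\emph{Proof Sketch.} Up to a high Fourier cutoff, the non-zero divisors fall into at most $d$ clusters that are narrow on a logarithmic scale. Suppose that the size of the perturbation lies in a gap between two clusters. We remove the modes with larger divisors by a change of coordinates. If what remains is still large compared to the next cluster, then it is nearly invariant for long enough to create a closed orbit. If it is small compared to that cluster, we repeat the argument in the next gap. The descent must stop, because changes of coordinates preserve volume. It fails only if the size of the remainder lands on a cluster. We show that this is rare in $t$, since the remainder is close to a polynomial in $t$ without constant term. \qed

\subsection{Sharp Closing Times}
We call $\omega$ \emph{Diophantine of exponent} $\tau\ge1$ if there is $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:dioph}
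|\nu\cdot\omega|\ge\gamma|\nu|^{-\tau}\qquad\text{for all non-zero }\nu\in\Z^d.
\end{equation}
Almost every ellipsoid has Diophantine frequency vector. An ellipsoid in $\C^n$ is \emph{badly approximable} if $(1/a_1,\dots,1/a_n)$ has exponent $n-1$. An example is $1/a_j=2^{j/n}$. In the Diophantine case no small parameter is exceptional, and the period bound improves.

\begin{mainthm}\label{thm:sharp}
Let $\alpha$ and $f$ be as in Theorem \ref{thm:quant}. Set $\kappa=1$ if $\avg f\not\equiv0$ and $\kappa=2$ otherwise.
\begin{itemize}
\item[(a)] If $\omega$ is Diophantine of exponent $\tau$, then $L_f(t)\le Ct^{-\kappa\tau/(\tau+1)}$ for all small $t>0$.
\item[(b)] Let $\alpha$ be the form on a badly approximable ellipsoid in $\C^n$, and suppose that $\supp f$ is disjoint from the coordinate hyperplanes. Then
\[
C^{-1}\,t^{-\kappa(n-1)/n}\le L_f(t)\le C\,t^{-\kappa(n-1)/n}\qquad\text{for all small }t>0.
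\]
\end{itemize}
The constant $C$ depends on $\alpha$ and $f$.
\end{mainthm}

\noindent Letting $n\to\infty$, we see that the exponents $1$ and $2$ in Theorem \ref{thm:quant} are the best ones that hold in all dimensions. In dimension three, a related local rigidity theorem for Diophantine ellipsoids appears in \cite{Rig}.

\subsection{Limits Of Periodic Flows}
The method also reaches flows that preserve no metric. The Anosov--Katok method \cite{Ka,AGZ} produces Reeb flows with complicated dynamics as smooth limits of periodic ones. A generic such limit has the unsigned closing property.

\begin{mainthm}\label{thm:generic}
Let $(Y,\xi)$ be a closed contact manifold. Let $\mathcal K$ be the $C^\infty$-closure, in the space of contact forms for $\xi$, of any set of forms with periodic Reeb flow. Then the unsigned closing property holds on a residual subset of $\mathcal K$.
\end{mainthm}

\subsection{The Exceptional Parameters}
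We close the introduction with what we do not prove. Unlike the Diophantine case, Theorem \ref{thm:quant}(b) allows exceptional parameters to accumulate at $0$. One exceptional parameter can certainly occur. Indeed, take an ellipsoid with $n$ simple closed orbits and a contactomorphism $\Psi$, supported in a ball that misses them, with $\Psi^*\alpha=(1+f)\alpha$ and $f\ne0$. Then $L_f(1)=\infty$. We expect that nothing worse happens.

\begin{mainconj}\label{con:one}
Let $\alpha$ be the form on an ellipsoid in $\C^n$ with $n$ simple closed orbits, and let $f>-1$ be a non-zero smooth function. Then $L_f(t)=\infty$ for at most one $t\in(0,1]$.
\end{mainconj}

\noindent By the convexity of (\ref{eq:volume}), it would suffice to show that $L_f(t)=\infty$ forces $(1+tf)\alpha$ to have the volume of $\alpha$. For $n=2$ this follows from the volume formula in \cite{CGHHL}. For $n\ge3$ we have not been able to prove it. When the perturbation is comparable to one of its own small divisors, the averaged flow is no longer close to an isometric one, and our method stops. We also leave open the strong closing property for arbitrary contact forms in higher dimensions, which contains the Weinstein conjecture as the case $f=1$.

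\subsection*{Outline}
Section \ref{sec:setup} fixes the setting and records the basic estimates. Section \ref{sec:closing} produces closed orbits from almost periods. Section \ref{sec:arith} contains two arithmetic lemmas. In Section \ref{sec:proof} we prove Theorem \ref{thm:quant}, and hence Theorem \ref{thm:main}. Sections \ref{sec:dioph} and \ref{sec:limits} contain the proofs of Theorems \ref{thm:sharp} and \ref{thm:generic}.

\section{Isometric Reeb Flows}\label{sec:setup}
In this section, we fix notation and discuss Fourier modes and changes of coordinates.

\begin{setup}\label{set:main}
We work with the following data.
\begin{enumerate}
\item A manifold $U$ of dimension $2n-1\ge3$, possibly non-compact, with a contact form $\alpha$, contact structure $\xi=\ker\alpha$ and Reeb vector field $R$.
\item A smooth action of $\T=\R^d/\Z^d$ on $U$ that preserves $\alpha$, such that the Reeb flow is
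\[
\varphi_s(x)=(s\omega)\cdot x\qquad\text{for some }\omega\in\R^d.
\]
We replace $\T$ by the closure of $\R\omega$, so the entries of $\omega$ are rationally independent.
\item A compact invariant set $Z\subset U$, a compact invariant neighborhood $Z'$ of $Z$, and an invariant Riemannian metric on $U$.
\end{enumerate}
For a closed K-contact manifold $Y$, we may take $U=Z'=Z=Y$.
\end{setup}

Let $C^\infty_Z$ be the space of smooth functions on $U$ with support in $Z$, and let $|\cdot|_k$ be the $C^k$-norm. We write $\|\theta\|$ for the distance from $\theta\in\R^d$ to $\Z^d$. The letters $c$ and $C$ denote positive constants that may change from line to line. We use the standard interpolation inequality
\begin{equation}\label{eq:interp}
|g|_k\le C\,|g|_0^{1-k/l}\,|g|_l^{k/l}\qquad\text{for }0\le k\le l.
\end{equation}

\subsection{New Periods}
Let $\Spec_Z$ be the set of periods of the closed Reeb orbits of $\alpha$ in $Z$, multiple covers included. A positive number outside $\Spec_Z$ is called a \emph{new period}.

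If $g\in C^\infty_Z$, then the Reeb flow of $e^g\alpha$ agrees with $\varphi$ outside $Z$, so it preserves $Z$ and $Z'$. An orbit of $e^g\alpha$ that misses $\supp g$ is an orbit of $\alpha$. Hence \emph{a closed orbit of $e^g\alpha$ in $Z$ with a new period meets $\supp g$}.

\subsection{Fourier Modes}
For $g\in C^\infty_Z$ and $\nu\in\Z^d$, set
\[
\hat g_\nu(x)=\int_\T e^{-2\pi i\nu\cdot\theta}\,g(\theta\cdot x)\,d\theta\qquad\text{and}\qquad\avg g=\hat g_0.
\]
These functions are supported in $Z$, and their sum is $g$. Integration by parts in $\theta$ gives
\begin{equation}\label{eq:fourier}
R\hat g_\nu=2\pi i(\nu\cdot\omega)\,\hat g_\nu\qquad\text{and}\qquad|\hat g_\nu|_k\le C_{k,l}(1+|\nu|)^{-l}\,|g|_{k+l}\quad\text{for all }k,l\ge0.
\end{equation}

\subsection{Changes Of Coordinates}
We call $g,g'\in C^\infty_Z$ \emph{equivalent}, and write $g\sim g'$, if
\[
\Psi^*(e^g\alpha)=e^{g'}\alpha\qquad\text{for a diffeomorphism $\Psi$ that is the identity outside $Z$.}
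\]
In this case the closed orbits of the two forms in $Z$ have the same periods. The change of volume
\[
V(g)=\int_Z(e^{ng}-1)\,\alpha\wedge d\alpha^{n-1}
\]
is also invariant under equivalence. Therefore
\begin{equation}\label{eq:volbound}
|V(g)|\le C\,|g'|_0\qquad\text{whenever }g\sim g'\text{ and }|g'|_0\le1.
\end{equation}

The contact vector field $X_u$ of a function $u$ is defined by $\alpha(X_u)=u$ and $\iota_{X_u}d\alpha=(Ru)\alpha-du$. It satisfies $\mathcal L_{X_u}\alpha=(Ru)\alpha$. The Reeb vector field of $e^g\alpha$ is $X_{e^{-g}}$.

\begin{lemma}\label{lem:conj}
Let $g,u\in C^\infty_Z$, and let $\Psi_s$ be the flow of $-X_u$. Then
\[
g\sim g-Ru+Q,\qquad\text{where}\qquad Q=-\int_0^1\big(X_u(g-(1-s)Ru)\big)\circ\Psi_s\,ds.
\]
If $k\ge1$ and $|u|_{k+1}\le1$, then
\begin{equation}\label{eq:Q}
|Q|_k\le C_k\,|u|_{k+1}\big(|g|_{k+1}+|Ru|_{k+1}\big).
\end{equation}
The same holds if $g$ and $u$ depend smoothly on a parameter $y\in[0,1]$ and the norms include derivatives in $y$.
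\end{lemma}

\begin{proof}
We have $\frac{d}{ds}\Psi_s^*\alpha=-(Ru\circ\Psi_s)\,\Psi_s^*\alpha$. Hence $\Psi_1^*(e^g\alpha)=e^{g'}\alpha$ with
\[
g'=g\circ\Psi_1-\int_0^1(Ru)\circ\Psi_s\,ds.
\]
The formula for $Q$ follows by applying $\frac{d}{ds}(v\circ\Psi_s)=-(X_uv)\circ\Psi_s$ to $v=g$ and $v=Ru$. Finally, $|X_u|_k\le C|u|_{k+1}$, so the maps $\Psi_s$ are bounded in $C^k$ for $s\in[0,1]$. This gives (\ref{eq:Q}). A parameter can be treated as an extra variable on which the flow acts trivially.
\end{proof}

\section{Closed Orbits From Almost Periods}\label{sec:closing}
This section contains the only step in which closed orbits are produced. It is essential that the constants do not depend on $T$.

\begin{prop}\label{prop:closing}
There are constants $c_1>0$ and $C_1\ge1$, depending only on Setup \ref{set:main}, with the following property. Let $g\in C^\infty_Z$ and $T\ge1$, and set
\[
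\delta=\|T\omega\|,\qquad\rho=|g|_2\qquad\text{and}\qquad G=\int_0^Tg\circ\varphi_s\,ds.
\]
Suppose that $G\not\equiv0$ and that
\[
\delta+T\rho\le c_1\qquad\text{and}\qquad|G|_0\ge C_1(\delta+T^2\rho^2).
\]
Then $e^g\alpha$ has a closed Reeb orbit in $Z$ whose period $L$ satisfies
\[
L\le T+1\qquad\text{and}\qquad\dist(L,\Spec_Z)\ge|G|_0/2.
\]
\end{prop}

\begin{proof}
Write $\beta=e^g\alpha$, let $\psi$ be its Reeb flow, and set $\eta=\delta+T\rho$. Note that $\rho\le\eta$. All estimates below hold on the interior of $Z'$, with constants that depend only on Setup \ref{set:main}, once $c_1$ is small.

\vspace{3pt}

\emph{Step 1 - Return Map.} The difference of the two Reeb vector fields is $W=X_{e^{-g}-1}$, and $|W|_1\le C\rho$. The isotopy $\chi_s=\varphi_{-s}\circ\psi_s$ is generated by $\varphi_s^*W$. Since $\T$ is compact, $|\varphi_s^*W|_1\le C\rho$ for all $s$. By Gr\"onwall's inequality, $\chi_s$ is $O(T\rho)$-close to the identity in $C^1$ for $0\le s\le T+1$. Moreover, $\varphi_T$ is $O(\delta)$-close to the identity in $C^1$. Thus, for a small fixed $a_0\in(0,1]$, the map
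\[
(x,a)\mapsto\psi_{T+a}(x)=\varphi_a\big(\varphi_T(\chi_{T+a}(x))\big),\qquad|a|\le a_0,
\]
is $O(\eta)$-close in $C^1$ to $(x,a)\mapsto\varphi_a(x)$.

The function $(x,a)\mapsto\alpha_x(\exp_x^{-1}\varphi_a(x))$ vanishes along $a=0$, where its derivative in $a$ is $1$. The implicit function theorem therefore gives a smooth function $a(x)$ and a smooth section $w$ of $\xi$ such that
\[
P(x):=\psi_{T+a(x)}(x)=\exp_x w(x)\qquad\text{and}\qquad|a|_1+|w|_1\le C\eta.
\]

\vspace{3pt}

\emph{Step 2 - Action Function.} Let $c_v(x)=\exp_x(v\,w(x))$ for $v\in[0,1]$, and define
\[
S(x)=T+a(x)-\int_0^1\beta(\partial_vc_v(x))\,dv.
\]
Since $\psi$ is the Reeb flow of $\beta$, we have $P^*\beta=\beta+da$. Cartan's formula for the homotopy $c_v$ from the identity to $P$ then gives
\[
dS=\int_0^1d\beta\big(\partial_vc_v,\,dc_v(\,\cdot\,)\big)\,dv=d\beta(w,\,\cdot\,)+O(\eta\,|w|).
\]
Here $|w|$ is the pointwise norm. The second equality holds because, in a chart, $\partial_vc_v=w+O(|w|^2)$ and $dc_v=\mathrm{Id}+O(\eta)$, and $d\beta$ is bounded in $C^1$. The form $d\beta|_\xi=e^g\,d\alpha|_\xi$ is uniformly non-degenerate. So if $c_1$ is small, $dS_x=0$ implies $w(x)=0$. Thus \emph{every critical point $x$ of $S$ lies on a closed orbit of $\beta$ with period $S(x)$.}

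Since $\beta(w)=0$, we also have $S=T+a+O(\eta^2)$.

\vspace{3pt}

\emph{Step 3 - Size Of The Action.} Fix $x$ and let $s=T+a(x)$. Consider the loop made of the following four arcs.
\begin{itemize}
\item The arc $v\mapsto\chi_v(x)$ from $x$ to $\chi_s(x)$.
\item The arc from $\chi_s(x)$ to $\varphi_T(\chi_s(x))$ traced by a path of length $\delta$ in $\T$.
\item The Reeb trajectory of $\alpha$ of duration $a(x)$ from there to $P(x)$.
\item The geodesic $c_v(x)$, run backwards from $P(x)$ to $x$.
\end{itemize}
This loop has length $O(\eta)$, so the integral of $\alpha$ over it is $O(\eta^2)$ by Stokes' theorem. The last three arcs contribute $O(\delta)$, $a(x)$ and $O(\eta^2)$. On the first arc we use $\alpha(W)=e^{-g}-1$ and $\dist(\varphi_v\chi_v(x),\varphi_v(x))\le CT\rho$. Its contribution is
\[
\int_0^s(e^{-g}-1)\big(\varphi_v\chi_v(x)\big)\,dv=-G(x)+O(\eta^2).
\]
Hence $a=G+O(\delta+\eta^2)$, and there is a constant $C_2$ such that
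\begin{equation}\label{eq:S}
|S-T-G|\le C_2(\delta+T^2\rho^2).
\end{equation}

\vspace{3pt}

\emph{Step 4 - Conclusion.} After shrinking $a_0$, we have $\dist(\varphi_a(x),x)\ge c|a|$ for $x\in Z'$ and $|a|\le a_0$. If $x\in Z$ is fixed by $\varphi_{T+a}$ and $|a|\le a_0$, it follows that $c|a|\le\dist(\varphi_T(x),x)\le C\delta$. So there is a constant $C_3$ with
\begin{equation}\label{eq:oldspec}
\Spec_Z\cap[T-a_0,T+a_0]\subset[T-C_3\delta,T+C_3\delta].
\end{equation}

Take $C_1=8\max(1,C_2,C_3)$. The function $G$ is supported in $Z$. By (\ref{eq:S}), $|S-T|$ is at most $|G|_0/8$ outside $Z$, and it is at least $7|G|_0/8$ somewhere in $Z$. It therefore attains its maximum at a point of $Z$, which is a critical point of $S$. Step 2 gives a closed orbit in $Z$ whose period $L$ satisfies
\[
\tfrac78|G|_0\le|L-T|\le C\eta.
\]
By (\ref{eq:oldspec}), the distance from $L$ to $\Spec_Z$ is at least $\min(\frac34|G|_0,\,a_0-C\eta)$. Since $|G|_0\le\eta\le c_1$, this is at least $|G|_0/2$ when $c_1$ is small.
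\end{proof}

\section{Return Times And Small Divisors}\label{sec:arith}
In this section, we prove two facts that hold for every $\omega\in\R^d$. The first locates almost periods. It is a variant of the ergodization time estimates in \cite{BGW}, and the test function is of the kind used by Yudin \cite{Yu}.

\begin{lemma}\label{lem:return}
There is a constant $C_0=C_0(d)\ge1$ with the following property. Let $K,\Theta,T_0>0$, and suppose that every $\nu\in\Z^d$ with $|\nu|\le K$ satisfies
\[
|\nu\cdot\omega|\ge\frac1\Theta\qquad\text{or}\qquad|\nu\cdot\omega|\le\frac1{4T_0}.
\]
Then there is a real number $T$ with $|T-T_0|\le C_0\Theta$ and $\|T\omega\|\le C_0/K$.
\end{lemma}

\begin{proof}
Define $b$ on $\R^{d+1}$ by $b(y)=\exp(-1/(1-4|y|^2))$ for $|y|<1/2$, and by zero elsewhere. It is subharmonic near the boundary of its support, so $\Delta b+\lambda b\ge b$ for a large constant $\lambda$. The inverse Fourier transform $\check b$ is real. Consider the Schwartz function
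\[
\Phi(x)=(\lambda-4\pi^2|x|^2)\,\check b(x)^2,\qquad\text{with}\qquad\hat\Phi=b*(\Delta b+\lambda b).
\]
Then $\hat\Phi$ is non-negative, is positive at $0$, and vanishes outside the open unit ball. Also, $\Phi\le0$ outside a ball of some radius $C_0\ge1$. Poisson summation gives
\[
\int_\R\sum_{\mu\in\Z^d}\Phi\Big(\frac{T-T_0}{\Theta},\,K(T\omega-\mu)\Big)dT=\frac{\Theta}{K^d}\sum_{\nu\in\Z^d}\cos(2\pi T_0\,\nu\cdot\omega)\;\hat\Phi\Big({-\Theta\,\nu\cdot\omega},\,\frac\nu K\Big).
\]
A non-zero term on the right has $|\nu|<K$ and $|\nu\cdot\omega|<1/\Theta$. By hypothesis, its cosine is non-negative. The term $\nu=0$ is positive. Thus $\Phi$ is positive at one of the points on the left, and the corresponding $T$ has the required properties.
\end{proof}

For the second fact we recall Siegel's lemma. A system of $k$ homogeneous linear equations in $l>k$ unknowns, with integer coefficients bounded by $H\ge1$, has a non-zero integer solution with entries bounded by $(lH)^{k/(l-k)}$.

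\begin{lemma}\label{lem:clusters}
If $K>d(d+1)^d$, then the non-zero numbers $|\nu\cdot\omega|$ with $|\nu|\le K$ are covered by at most $d$ intervals of the form $[K^{-d-1}\lambda,\lambda]$.
\end{lemma}

\begin{proof}
Let $\lambda_1$ be the largest of these numbers. Inductively, let $\lambda_{i+1}$ be the largest one below $K^{-d-1}\lambda_i$, as long as there is one. Write $\lambda_i=|\nu_i\cdot\omega|$. If $\lambda_{d+1}$ exists, then Siegel's lemma gives a non-trivial integer relation
\[
\sum_{i=1}^{d+1}m_i\nu_i=0\qquad\text{with}\qquad|m_i|\le((d+1)K)^d.
\]
Let $i$ be the first index with $m_i\ne0$. Pairing the relation with $\omega$, we find that
\[
\lambda_i\le((d+1)K)^d\sum_{j>i}\lambda_j\le d(d+1)^dK^{-1}\lambda_i<\lambda_i,
\]
which is absurd.
\end{proof}

\section{Proof Of The Unsigned Closing Property}\label{sec:proof}
We now prove Theorem \ref{thm:quant} in the generality of Setup \ref{set:main}, for a non-zero function $f\in C^\infty_Z$. In view of \S\ref{sec:setup}, it suffices to find closed orbits in $Z$ with new periods.

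\subsection{Non-Zero Average}

\begin{proof}[Proof of Theorem \ref{thm:quant}(a)]
Let $g=\log(1+tf)$ and fix a small $e>0$. We apply Lemma \ref{lem:return} with $K=C_0/e^2$ and $T_0=e/t$. Since $\nu\cdot\omega\ne0$ for $\nu\neq0$, we may take $\Theta$ independent of $t$. Thus, as $t\to0$, there are times
\[
T=e/t+O(1)\qquad\text{with}\qquad\|T\omega\|\le e^2.
\]
By (\ref{eq:fourier}), the time averages of $f$ converge uniformly to $\avg f$. So the function $G$ of Proposition \ref{prop:closing} converges uniformly to $e\avg f$ as $t\to0$. Meanwhile $T|g|_2\le Ce$, with $C$ independent of $e$. If $e$ is small enough, Proposition \ref{prop:closing} applies for all small $t$ and gives a new period of at most $2e/t$. Since $e$ is arbitrarily small, this proves (a).
\end{proof}

\subsection{General Case}
The rest of this section is devoted to the following result.

\begin{thm}\label{thm:deformation}
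Let $g_t\in C^\infty_Z$ be a smooth family with $g_0=0$. Suppose that, for some integer $N\ge1$ and some $c>0$,
\[
|V(g_t)|\ge ct^N\qquad\text{for all small }t>0.
\]
Then for all small $t>0$ outside a set of logarithmic density zero, $e^{g_t}\alpha$ has a closed Reeb orbit in $Z$ with a new period of at most $t^{-N}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:quant}(b)]
For $g_t=\log(1+tf)$ we have
\begin{equation}\label{eq:Vt}
V(g_t)=nt\int_Z f\,\alpha\wedge d\alpha^{n-1}+\binom n2t^2\int_Z f^2\,\alpha\wedge d\alpha^{n-1}+O(t^3).
\end{equation}
The second coefficient is positive. So Theorem \ref{thm:deformation} applies with $N=2$.
\end{proof}

Fix $\sigma\in(0,1/2]$. We will study the parameters $t\in[\varepsilon^2,\varepsilon]$ as $\varepsilon\to0$, and we set
\[
K=\varepsilon^{-\sigma}\qquad\text{and}\qquad\zeta=\varepsilon^{2N+1}.
\]
Throughout, $\varepsilon$ is sufficiently small. Constants may depend on $\sigma$, $N$ and the family $g_t$, but not on $\varepsilon$. The \emph{logarithmic measure} is the measure $dt/t$.

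\vspace{3pt}

A \emph{path} is a smooth family $v(y)\in C^\infty_Z$, for $y\in[0,1]$, with $v(0)=0$. The norms $|v|_k$ of a path are taken on $[0,1]\times U$. Our paths depend on $\varepsilon$. We write $v=O(A)$ if
\[
|v|_k\le C_kA\qquad\text{for every $k$, with $C_k$ independent of $\varepsilon$,}
\]
and we call $v$ \emph{bounded} if $v=O(1)$. Two paths are equivalent if they are equivalent at each $y$. Since $\zeta$ is a fixed power of $K$, the inequality (\ref{eq:interp}) with $l$ large shows that
\begin{equation}\label{eq:loss}
v=O(1),\quad|v|_0\le m\quad\text{and}\quad m\ge\zeta\qquad\Longrightarrow\qquad v=O(mK^{1/8}).
\end{equation}
The same implication holds for each single function $v(y)$, uniformly in $y$.

\subsubsection{Averaging In A Gap}
We call an interval $[a,b]\subset[\zeta,\varepsilon K]$ a \emph{gap} if each $\nu\in\Z^d$ with $|\nu|\le K$ is either \emph{fast} or \emph{slow}, meaning that
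\[
|\nu\cdot\omega|\ge K^3b\qquad\text{or}\qquad|\nu\cdot\omega|\le K^{-3}a,\qquad\text{respectively.}
\]

\begin{lemma}\label{lem:gap}
Let $[a,b]$ be a gap, and let $v$ be a bounded path with $|v|_0\le b$. Then $v$ is equivalent to a bounded path $v'$ with the following property. If $m:=|v'(y)|_0\ge a$, then $e^{v'(y)}\alpha$ has a closed Reeb orbit in $Z$ with a new period of at most $K^{-1/4}/m$.
\end{lemma}

\begin{proof}
\emph{Step 1 - Removing The Fast Modes.} Let $A=bK^{1/8}$. Then $A\le1$, and $v=O(A)$ by (\ref{eq:loss}). We construct paths $p_j$ and $h_j$, where $p_j$ is a sum of slow modes, such that
\[
v\sim p_j+h_j,\qquad p_j=O(A)\qquad\text{and}\qquad h_j=O(AK^{-j}).
\]
Start with $p_0=0$ and $h_0=v$. Given $h=h_j$, decompose it as
\[
h=h^{\rm slow}+h^{\rm fast}+h^{\rm tail},
\]
where the tail collects the modes with $|\nu|>K$. By (\ref{eq:fourier}), the first two terms are $O(AK^{-j})$ and the tail is $O(AK^{-j-1})$. The path
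\[
u=\sum_{\nu\text{ fast}}\frac{\hat h_\nu}{2\pi i\,\nu\cdot\omega}\qquad\text{satisfies}\qquad Ru=h^{\rm fast}\quad\text{and}\quad u=O\Big(\frac{AK^{-j}}{K^3b}\Big)=O(K^{-j-2}).
\]
Apply Lemma \ref{lem:conj} to $p_j+h_j$ and $u$. The error $Q$ is a path with $Q=O(AK^{-j-2})$. So we may take
\[
p_{j+1}=p_j+h^{\rm slow}\qquad\text{and}\qquad h_{j+1}=h^{\rm tail}+Q.
\]
We stop after $\lceil(2N+1)/\sigma\rceil+1$ steps, a number that is independent of $\varepsilon$. This yields
\[
v\sim v'=p+h,\qquad\text{with $p=O(A)$ a sum of slow modes and }h=O(\zeta/K).
\]
In particular $v'=O(A)$, so $v'$ is bounded.

\vspace{3pt}

\emph{Step 2 - Closing.} Fix $y$ with $m=|v'(y)|_0\ge a$, and drop $y$ from the notation. We have
\[
\zeta\le a\le m\le bK^{1/4}\qquad\text{and}\qquad|h|_0\le Cm/K.
\]
By (\ref{eq:loss}), $|v'|_2+|p|_{d+1}\le CmK^{1/8}$. Since $p$ is a sum of slow modes, (\ref{eq:fourier}) gives
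\[
|Rp|_0\le CK^{-3}a\,|p|_{d+1}\le CK^{-2}m^2.
\]
Now set
\[
T_0=\frac1{mK^{1/2}}\qquad\text{and}\qquad\Theta=\frac1{K^3b}.
\]
Then $\Theta\le K^{-2}T_0$ and $K^{-3}a\le1/(4T_0)$. Also $T_0\ge\varepsilon^{-1}K^{-7/4}\ge2$. Lemma \ref{lem:return} provides $T\in[T_0/2,2T_0]$ with $\delta=\|T\omega\|\le C_0/K$. Thus
\[
T|v'|_2\le CK^{-3/8}\qquad\text{and}\qquad\delta+T^2|v'|_2^2\le CK^{-3/4}.
\]
Choose $x$ with $|v'(x)|=m$. For $0\le s\le T$ we have
\[
|v'(\varphi_s(x))-v'(x)|\le2|h|_0+T|Rp|_0\le m/2.
\]
Hence the function $G=\int_0^Tv'\circ\varphi_s\,ds$ satisfies $|G|_0\ge Tm/2\ge K^{-1/2}/4$. Proposition \ref{prop:closing} applies, and gives a new period of at most $3T_0\le K^{-1/4}/m$.
\end{proof}

\subsubsection{Crossing A Cluster}
The next lemma says that the size of a path cannot linger in a short range of values.

\begin{lemma}\label{lem:cross}
Let $v$ be a bounded path and let $\zeta\le b\le a$. Then there is $y_*\in(0,1]$ such that
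\begin{itemize}
\item[(a)] $|v(y)|_0\le b$ for all $y\le y_*$, and
\item[(b)] $|v(y)|_0\ge a$ for all $y\in[y_*,1]$ outside a set of logarithmic measure at most
\[\log(a/b)+2\log K.\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=\lceil(2N+1)/\sigma\rceil$, so that $K^{-D}\le\zeta$. Let $\sum_{j=1}^Dy^jv_j$ be the Taylor polynomial of $v$ at $y=0$. For $y\le1/K$, it differs from $v(y)$ by at most $CK^{-D-1}\le b/2$ in the $C^0$-norm. Define
\[
M(y)=\max_{1\le j\le D}y^j|v_j|_0,
\]
and let $y_*$ be the largest $y\le1/K$ with $M(y)\le b/(2D)$. Then (a) holds.

For (b), we discard $[1/K,1]$, which has logarithmic measure $\log K$. If $y_*=1/K$ we are done. Otherwise $M(y_*)=b/(2D)$. Since $M(y)/y$ is non-decreasing,
\[
M(y)\ge3a\qquad\text{for}\qquad y\ge6D(a/b)\,y_*.
\]
We discard the interval $[y_*,6D(a/b)y_*]$. We also discard each $y$ at which two of the non-zero numbers $y^j|v_j|_0$ have ratio in $[1/(2D),2D]$. Each pair of indices removes logarithmic measure at most $2\log(2D)$. At each remaining $y$, one term dominates the Taylor polynomial, and
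\[
|v(y)|_0\ge M(y)/2-b/2\ge a.
\]
The discarded set has logarithmic measure at most $\log K+\log(a/b)+\log(6D)+D^2\log(2D)$. This is at most $\log(a/b)+2\log K$ when $\varepsilon$ is small.
\end{proof}

\subsubsection{The Descent}
We can now combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:deformation}]
Call $t$ \emph{good} if $e^{g_t}\alpha$ has a closed orbit in $Z$ with a new period of at most $t^{-N}$.

\vspace{3pt}

\emph{Step 1 - Gaps.} For each of the intervals $[K^{-d-1}\lambda,\lambda]$ in Lemma \ref{lem:clusters}, remove $(K^{-d-4}\lambda,K^3\lambda)$ from $[\zeta,\varepsilon K]$. What remains is a disjoint union of $q\le d+1$ gaps
\[
[a_1,b_1],\dots,[a_q,b_q],\qquad\text{listed in decreasing order.}
\]
Put $a_0=\varepsilon K$ and $b_{q+1}=\zeta$. Adding up the removed parts, we get
\begin{equation}\label{eq:removed}
\sum_{i=0}^q\log(a_i/b_{i+1})\le d(d+7)\log K.
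\end{equation}

\vspace{3pt}

\emph{Step 2 - Induction.} We construct parameters $\varepsilon\ge t_1\ge\dots\ge t_{q+1}>0$ and bounded paths $v^i$ such that
\begin{equation}\label{eq:induction}
g_{yt_i}\sim v^i(y)\quad\text{for all }y\in[0,1]\qquad\text{and}\qquad|v^i|_0\le b_i.
\end{equation}
To begin, take $t_1=\varepsilon b_1/a_0$ and $v^1(y)=g_{yt_1}$. Then $|v^1|_0\le Ct_1=Cb_1/K\le b_1$. The interval $[t_1,\varepsilon]$ has logarithmic measure $\log(a_0/b_1)$.

Suppose that $t_i$ and $v^i$ are given and $i\le q$. Apply Lemma \ref{lem:gap} to $v^i$ and the gap $[a_i,b_i]$, and call the resulting path $v'$. Then apply Lemma \ref{lem:cross} to $v'$ with $b=b_{i+1}$ and $a=a_i$. Set
\[
t_{i+1}=y_*t_i\qquad\text{and}\qquad v^{i+1}(y)=v'(y_*y).
\]
This path is bounded, because $y_*\le1$, and it satisfies (\ref{eq:induction}).

Now let $t=yt_i$, and suppose that $m=|v'(y)|_0\ge a_i$. By (\ref{eq:volbound}) and our hypothesis on the volume, $m\ge ct^N$. So the new period given by Lemma \ref{lem:gap} is at most $CK^{-1/4}t^{-N}\le t^{-N}$, and $t$ is good. By Lemma \ref{lem:cross}(b), every $t\in[t_{i+1},t_i]$ is therefore good, outside a set of logarithmic measure at most
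\[
\log(a_i/b_{i+1})+2\log K.
\]

\vspace{3pt}

\emph{Step 3 - Termination.} By (\ref{eq:induction}) and (\ref{eq:volbound}), the last parameter satisfies
\[
c\,t_{q+1}^N\le|V(g_{t_{q+1}})|\le C\zeta=C\varepsilon^{2N+1}.
\]
Hence $t_{q+1}<\varepsilon^2$. Using (\ref{eq:removed}), we conclude that all $t\in[\varepsilon^2,\varepsilon]$ are good outside a set of logarithmic measure at most
\[
\big(d(d+7)+2(d+1)\big)\log K=(d^2+9d+2)\,\sigma\log(1/\varepsilon).
\]
This holds for every $\sigma\in(0,1/2]$ once $\varepsilon$ is small, and the notion of a good parameter does not involve $\sigma$. So the parameters in $[\varepsilon^2,\varepsilon]$ that are not good have logarithmic measure $o(\log(1/\varepsilon))$. Summing over $\varepsilon=x^{1/2},x^{1/4},\dots$ shows that those in $[x,1]$ have logarithmic measure $o(\log(1/x))$.
\end{proof}

\section{Diophantine Frequencies}\label{sec:dioph}
In this section, we prove Theorem \ref{thm:sharp}. We assume (\ref{eq:dioph}) and set $\ell=\lceil\tau\rceil+d+1$. By (\ref{eq:fourier}), for each $v\in C^\infty_Z$ the function
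\begin{equation}\label{eq:cohom}
u=\sum_{\nu\ne0}\frac{\hat v_\nu}{2\pi i\,\nu\cdot\omega}\qquad\text{satisfies}\qquad Ru=v-\avg v\quad\text{and}\quad|u|_k\le C_k|v|_{k+\ell}.
\end{equation}

\subsection{Upper Bound}
We keep track of the number of derivatives, which will matter in \S\ref{sec:limits}.

\begin{prop}\label{prop:dioph}
There is an integer $r=r(d,\tau)$ with the following property. For each $B\ge1$ there are $t_0,C>0$ such that, if $0<t\le t_0$ and $g\in C^\infty_Z$ satisfies
\[
|g|_r\le Bt\qquad\text{and}\qquad|V(g)|\ge t^2/B,
\]
then $e^g\alpha$ has a closed Reeb orbit in $Z$ whose period $L$ satisfies
\[
L\le C\big(t^2+|\avg g|_0\big)^{-\tau/(\tau+1)}\qquad\text{and}\qquad\dist(L,\Spec_Z)\ge t/C.
\]
\end{prop}

\begin{proof}
Let $k=\lceil8(\tau+1)\rceil$ and $r=k+2\ell+2$.

\vspace{3pt}

\emph{Step 1 - Normal Form.} Apply Lemma \ref{lem:conj} with the solution of (\ref{eq:cohom}) for $v=g$. This gives $g\sim\avg g+Q$, with $|Q|_{k+\ell+1}\le Ct^2$. Apply it again with the solution for $v=Q$. This gives
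\[
g\sim g'=p+h,\qquad\text{where}\qquad p=\avg g+\avg Q\quad\text{and}\quad|h|_k\le Ct^3.
\]
The function $p$ is $\T$-invariant, and $|g'|_k\le Ct$. Let $m=|g'|_0$. We have $m\ge ct^2$ by (\ref{eq:volbound}), and also $m\ge|\avg g|_0-Ct^2$. Together these give
\[
m\ge c\big(t^2+|\avg g|_0\big).
\]
Put $\vartheta=m^{1/(\tau+1)}$. Then $\vartheta\ge ct$ since $\tau\ge1$, and (\ref{eq:interp}) yields $|g'|_2\le Cm\vartheta^{-1/4}$.

\vspace{3pt}

\emph{Step 2 - Closing.} Let $\Lambda=4C_0C_1$. Apply Lemma \ref{lem:return} with
\[
K=\Lambda/\vartheta,\qquad\Theta=K^\tau/\gamma\qquad\text{and}\qquad T_0=2C_0\Theta.
\]
We obtain $T\in[C_0\Theta,3C_0\Theta]$ with $\delta=\|T\omega\|\le C_0\vartheta$. Since $\Theta m=\gamma^{-1}\Lambda^\tau\vartheta$, we have
\[
\Lambda\vartheta\le Tm\le C\vartheta\qquad\text{and}\qquad T|g'|_2\le C\vartheta^{3/4}.
\]
The function $g'$ varies by at most $2|h|_0\le m/2$ along any orbit of $\varphi$. So for small $t$, the function $G=\int_0^Tg'\circ\varphi_s\,ds$ satisfies
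\[
|G|_0\ge Tm/2\ge2C_0C_1\vartheta\ge C_1\big(\delta+T^2|g'|_2^2\big).
\]
Proposition \ref{prop:closing} gives a period $L\le T+1\le Cm^{-\tau/(\tau+1)}$ with $\dist(L,\Spec_Z)\ge\vartheta\ge ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
By (\ref{eq:Vt}), Proposition \ref{prop:dioph} applies to $g=\log(1+tf)$ for all small $t$. Moreover $\avg g=t\avg f+O(t^2)$, so $t^2+|\avg g|_0\ge ct^\kappa$.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
The upper bound is part (a) with $\tau=n-1$. For the lower bound, let $Z=\T\cdot\supp f$. This is a compact invariant set on which the angles $\theta_j=\arg(z_j)/2\pi$ are defined modulo $1$. Every orbit of $(1+tf)\alpha$ that meets $\supp f$ lies in $Z$.

We first claim that
\[
\log(1+tf)\sim g\qquad\text{for some $g\in C^\infty_Z$ with }|g|_1\le Ct^\kappa.
\]
This is clear if $\kappa=1$. If $\kappa=2$, then $f=Ru$ for some $u\in C^\infty_Z$ by (\ref{eq:cohom}), and the claim follows from Lemma \ref{lem:conj} applied to $tu$.

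Now consider a closed orbit of $e^g\alpha$ in $Z$, with period $T$. Along it, $\dot\theta=\omega+O(t^\kappa)$. So its vector $\mu\in\Z^n$ of winding numbers satisfies
\[
|T\omega-\mu|\le Ct^\kappa T.
\]
For small $t$ it follows that $\mu\ne0$ and $|\mu|\le CT$. Siegel's lemma gives a non-zero $\nu\in\Z^n$ with $\nu\cdot\mu=0$ and $|\nu|\le CT^{1/(n-1)}$. Therefore
\[
\gamma|\nu|^{1-n}\le|\nu\cdot\omega|=\frac{|\nu\cdot(T\omega-\mu)|}{T}\le Ct^\kappa|\nu|.
\]
We conclude that $t^{-\kappa}\le C|\nu|^n\le CT^{n/(n-1)}$, as required.
\end{proof}

\section{Limits Of Periodic Flows}\label{sec:limits}
In this final section, we deduce Theorem \ref{thm:generic} from Proposition \ref{prop:dioph}. A periodic Reeb flow on a closed manifold fits Setup \ref{set:main} with $d=1$ and $Z=Y$, and it is Diophantine of exponent $1$. So the same integer $r=r(1,1)$ serves for all periodic flows.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
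Fix $C^k$-norms on $Y$. For each integer $j\ge1$, let
\[
\mathcal F_j=\{f\in C^\infty(Y)\;:\;|f|_r\le j\text{ and }|f|_0\ge1/j\}.
\]
Each non-zero smooth function lies in $\mathcal F_j$ for all large $j$.

\vspace{3pt}

\emph{Step 1 - An Open Condition.} Fix $j$ and a form $\alpha$ with periodic Reeb flow. The integral of $f^2\,\alpha\wedge d\alpha^{n-1}$ has a positive lower bound on $\mathcal F_j$. Write $V_f(t)=V(\log(1+tf))$. By (\ref{eq:Vt}),
\[
V_f(t)-2V_f(t/2)\ge ct^2\qquad\text{for small $t$, uniformly in }f\in\mathcal F_j.
\]
So for each $f\in\mathcal F_j$ there is $t'\in\{t,t/2\}$ with $|V_f(t')|\ge ct^2/3$.

Let $\alpha'=e^v\alpha$ with $|v|_r<t^3$. Then $(1+t'f)\alpha'=e^g\alpha$, where $g=v+\log(1+t'f)$. For small $t$, this function satisfies the hypotheses of Proposition \ref{prop:dioph}, with $B$ independent of $t$, $f$ and $v$. Fix one such $t\le1/(2j)$. We obtain numbers $L_0,\rho_0>0$, independent of $f$ and $\alpha'$, such that $(1+t'f)\alpha'$ has a closed orbit of period $L$ with
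\[
L\le L_0\qquad\text{and}\qquad\dist(L,\Spec_Y)\ge\rho_0.
\]
Here $\Spec_Y$ is the set of periods of $\alpha$.

By the Arzel\`a--Ascoli theorem, $\alpha$ has an open neighborhood $\mathcal U(\alpha,j)$ in which every form has all of its periods up to $L_0$ within $\rho_0/2$ of $\Spec_Y$. Shrink it so that $|v|_r<t^3$ holds there. For $\alpha'\in\mathcal U(\alpha,j)$, the number $L$ is then not a period of $\alpha'$, so the orbit meets $\supp f$.

\vspace{3pt}

\emph{Step 2 - Baire Category.} Let $\mathcal U_j$ be the union of the sets $\mathcal U(\alpha,j)$ over all periodic $\alpha$. Then $\mathcal U_j\cap\mathcal K$ is open and dense in $\mathcal K$, so $\mathcal K\cap\bigcap_j\mathcal U_j$ is residual. Let $\alpha'$ lie in this intersection and let $f\ne0$. For every large $j$, Step 1 gives $t'\in(0,1/(2j)]$ such that $(1+t'f)\alpha'$ has a closed Reeb orbit meeting $\supp f$. Thus $\alpha'$ has the unsigned closing property.
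\end{proof}

\end{document}
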